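\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\n}[1]{\lVert #1\rVert}

\begin{document}

\title{A global self-similar attractor for joined black branes,\\
with protected and anomalous exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two AdS$_4$ black branes of different temperatures can be joined within the
Robinson-Trautman class, and numerical work indicates that the result becomes
self-similar at late times. We prove this for every temperature ratio and for
initial data of any size, which may also depend periodically on the direction
along the interface. The evolution exists for all time and converges uniformly
to a unique similarity solution. For data with a finite first moment we find
the leading correction: once the interface is located by an equal-area rule,
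it decays as $t^{-1/2}$ with an amplitude given by the initial dipole moment.
The decay exponents $1/4$, $1/2$, $3/4$, $1$ and $5/4$ are exact at every
temperature ratio. The next member of the sequence is anomalous and equals
$3/2+\epsilon^2/(\sqrt3\,\pi)+o(\epsilon^2)$, where $\epsilon$ measures the
mismatch of the two branes.
\end{abstract}

\maketitle

A basic question about a strongly coupled system far from equilibrium is how
much of its initial state survives at late times. Gauge/gravity duality turns
this into a question about large solutions of the Einstein equations, which
can seldom be answered without a computer. The Robinson-Trautman (RT)
spacetimes \cite{RT} are a useful exception, because they are governed by a
single parabolic equation, the two-dimensional Calabi flow. Their holographic
interpretation was developed in \cite{FR,BS}.

Bakas, Skenderis and Withers \cite{BSW} used planar RT spacetimes to join two
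thermal states along a straight interface; see \cite{SW} for a review. They
found a similarity solution depending on $x/t^{1/4}$, analytically at linear
order in the temperature difference and numerically beyond it. Around the
uniform state they obtained perturbations decaying as $t^{-n/4}$. Around
nonlinear profiles they constructed the two translation modes and observed
numerically that the four lowest exponents do not move. Numerical evolution of
data independent of the transverse coordinate led them to propose that the
similarity solution is an attractor.

To our knowledge none of the numerical findings has since been proved. The
convergence theory for the Calabi flow on surfaces
\cite{Chrusciel,Chen,Struwe} assumes compactness, and the limit there is
static. Self-similar asymptotics have been established for other fourth-order
geometric flows under smallness assumptions \cite{KL,DY,GGK}, which here would
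require nearly equal temperatures and nearly uniform data. Large data are
harder because there is no maximum principle.

In this Letter we prove existence, uniqueness and global attraction of the
similarity solution with no smallness assumption. We also replace translation
invariance along the interface by periodicity with an arbitrary period, and we
determine the leading late-time correction from the initial data. In the
spectrum we prove that the four exponents of \cite{BSW} and a fifth are exact,
and that the sequence $n/4$ fails at $n=6$.

We borrow three tools from K\"ahler geometry: the energy functionals of the
compact theory (see \cite{Chen}), the Legendre-transformed form of the flow
\cite{Abreu,Sz,FH}, and the principle that the flow decreases distances
\cite{CC}. The versions needed here are derived below. The main new estimate
combines two of the energies, relative to a spreading background, into a
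pointwise bound that is uniform in time.

\medskip
{\em Robinson-Trautman.}--- With retarded time $t$, mass parameter $m>0$ and
$\phi=\sigma^{-2}$ in the notation of \cite{BSW}, the metric is
\be
ds^2=-\Big(-\frac{\Lambda}{3}r^2+r\,\partial_t\log\phi+\frac R2
-\frac{2m}{r}\Big)dt^2-2\,dt\,dr+r^2\phi\,(dx^2+dy^2),
\ee
where $R$ is the scalar curvature of $\gamma=\phi\,(dx^2+dy^2)$. In terms of
$\tau=1+t/(12m)$ and the flat Laplacian $\nabla^2$, the Einstein equations
reduce to
\be\label{flow}
\phi_\tau=\nabla^2R,\qquad R=R[\phi]=-\phi^{-1}\nabla^2\log\phi .
\ee
The two heat baths are specified by the limits $a_\pm>0$ of $\phi$ as
$x\to\pm\infty$. We take $y$ to have any period $\ell$, which includes the
$y$-independent case. A bar denotes the average over $y$.

Fix a smooth positive $\psi_1(x)$ equal to $a_\pm$ for $\pm x\ge1$. We call
data at $\tau=1$ \emph{admissible} if $\log(\phi/\psi_1)\in H^\infty$, that
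is, if this function and all its derivatives are square integrable on the
cylinder. By standard quasilinear parabolic theory \cite{Lunardi}, such data
have a unique local solution in this class, smooth in time, which continues as
long as its Sobolev norms stay bounded.

We write $\n\cdot$ for the flat $L^2$ norm and $\partial^k$ for the spatial
derivatives of order $k$. The positive constants $c,C$, and those implicit in
$\lesssim$, may depend on the data, on $\ell$ and on $k$, but not on time. A
function of one variable $\xi$ is \emph{localised} if it and all its
derivatives are $O(e^{-\kappa|\xi|^{4/3}})$ for some $\kappa>0$.

\medskip
{\em Global evolution.}--- We first show that the geometry never degenerates.

\smallskip
\noindent{\bf Theorem 1.} {\em For all admissible data the solution exists for
all $\tau\ge1$ and obeys}
\be\label{bounds}
c\le\phi\le C,\qquad |\partial^k\phi|\lesssim\tau^{-k/4},\qquad
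\n{\phi-\bar\phi}_{H^k}\lesssim e^{-c\tau}\qquad(k\ge0).
\ee

Set $\psi=\psi_1(x/\tau^{1/4})$, $q=\log\phi$ and $p=\log(\phi/\psi)$, and
define
\be
S=\int\psi\,\eta(p),\quad \eta(p)=pe^p-e^p+1,\qquad
E_k=\n{\partial^kq}^2,\qquad {\cal C}=\int R^2\phi .
\ee
Here $S$ is a relative form of the Mabuchi energy, $E_1$ is the Liouville
energy and $\cal C$ is the Calabi energy. Integration by parts gives
\begin{align}
\dot E_1&=-2\n{\partial R}^2,\qquad
\dot{\cal C}=2\int\big(R|\nabla R|_\gamma^2-(\nabla_\gamma^2R)^2\big)\phi\le0,
\label{mono}\\
\dot S&=-{\cal C}+\int\partial R\cdot\partial\log\psi
-\int(\phi-\psi)\,\partial_\tau\log\psi. \label{Sdot}
\end{align}
The sign of $\dot{\cal C}$ follows from Bochner's formula, which turns it into
$-4$ times the squared norm of the trace-free Hessian of $R$. We shall use the
elementary inequalities
\be\label{eta}
\min(p^2,1)\lesssim\eta,\qquad p^2e^p\lesssim(1+|p|)\eta,\qquad
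|e^p-1|\le\theta\eta+C_\theta\quad(\text{any }\theta>0).
\ee

Let $[1,T]$ be any interval of existence and let $N=1+\sup|p|$ over this
interval. Our aim is to show $N\lesssim N^{3/4}$, with a constant independent
of $N$ and $T$. We have $\n{\partial\log\psi}^2\lesssim\tau^{-1/4}$, while
$\partial_\tau\log\psi$ is $O(1/\tau)$ and supported in $|x|\le\tau^{1/4}$.
Hence \eqref{Sdot} and \eqref{eta} give
\be
\dot S\le-{\cal C}+C\tau^{-1/8}\n{\partial R}+\frac{S}{16\tau}+C\tau^{-3/4}.
\ee
Moreover $E_1=\int R\phi p+\int\partial q\cdot\partial\log\psi$ and
$\int\phi p^2\lesssim NS$, so
\be
E_1\lesssim(N{\cal C}S)^{1/2}+\tau^{-1/4}.
\ee
For $W=S+\beta\tau^{1/2}E_1$ with $0<\beta\le1$, these two bounds, \eqref{mono}
and Young's inequality yield
\be
\dot W+\tfrac12{\cal C}\le\Big(\frac1{16}+C\beta^2N\Big)\frac S\tau
+\frac C\beta\,\tau^{-3/4}.
\ee
Choose $\beta=cN^{-1/2}$ so that the bracket is at most $1/8$. Integration
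bounds both $W$ and $\int_1^\tau{\cal C}$ by $CN^{1/2}\tau^{1/4}$. Since
$\cal C$ is nonincreasing,
\be\label{three}
S\lesssim N^{1/2}\tau^{1/4},\qquad E_1\lesssim N\tau^{-1/4},\qquad
{\cal C}\lesssim N^{1/2}\tau^{-3/4}.
\ee

To bound $\bar p$, let $\Gamma(p)=\int_0^{|p|}\min(z,1)\,dz\ge|p|-\frac12$. At
every $x$,
\be
\int\Gamma(p)\,dy\le\iint|\Gamma'(p)\,p_x|\,dx\,dy\lesssim S^{1/2}\n{p_x}
\lesssim N^{3/4},
\ee
because the powers of $\tau$ cancel. Thus $|\bar p|\lesssim N^{3/4}$. The
remainder $p-\bar p=q-\bar q$ contains only wave numbers of modulus at least
$2\pi/\ell$. Split its Fourier integral at modulus $e^N$, as in \cite{BG}, and
apply Cauchy-Schwarz to each part. This gives
\be
|p-\bar p|\lesssim N^{1/2}E_1^{1/2}+e^{-N}E_2^{1/2}\lesssim N^{1/2},
\ee
where we used $E_2=\int R^2\phi^2\lesssim e^N{\cal C}$ and the monotonicity
\eqref{mono}. Therefore $N\lesssim N^{3/4}$, and $N$ is bounded independently
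of $T$. It follows that $c\le\phi\le C$, $\n p^2\lesssim\tau^{1/4}$,
$E_1\lesssim\tau^{-1/4}$ and $E_2\lesssim\tau^{-3/4}$.

For $k\ge3$ write
$\dot E_k=2\int\partial^{k-2}\nabla^4q\cdot\partial^{k-2}q_\tau$. By
\eqref{flow}, $-e^{2q}\partial^{k-2}q_\tau$ equals $\partial^{k-2}\nabla^4q$
plus products of $n\ge2$ derivatives of $q$ of total order $k+2$. Let
$G=\sup|\partial q|$. The Gagliardo-Nirenberg inequalities bound the squared
norm of such a product by a constant times
\be
G^{2n-2}E_{k+3-n}\le(G^{2k+2}E_1)^{\theta}E_{k+2}^{1-\theta},\qquad
\theta=\frac{n-1}{k+1}.
\ee
Hence $\dot E_k\le-cE_{k+2}+CG^{2k+2}E_1$. Next use the one-dimensional Sobolev
inequality for $\partial\bar q$, and the embedding of $H^{1+k\theta}$ in
$L^\infty$ for $\partial(q-\bar q)$. For any $0<\theta<1$ these give
\be
G\lesssim(E_1E_2)^{1/4}+E_2^{(1-\theta)/2}E_{k+2}^{\theta/2}.
\ee
Taking $\theta=1/(2k+2)$ and absorbing the last factor, we find
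\be
\dot E_k+cE_{k+2}\lesssim E_1(E_1E_2)^{(k+1)/2}+E_1^2E_2^{2k+1}
\lesssim\tau^{-k/2-3/4}.
\ee
By interpolation $kE_k/\tau\le cE_{k+2}+C\tau^{-(k+1)/2}E_1$. So
$\partial_\tau(\tau^kE_k)\lesssim\tau^{k/2-3/4}$ and
$E_k\lesssim\tau^{1/4-k/2}$. The solution is therefore global, and for $k\ge1$
we have
$|\partial^kq|\lesssim(E_kE_{k+1})^{1/4}+E_{k+2}^{1/2}\lesssim\tau^{-k/4}$.

Finally, $q_y$ obeys a linear equation with principal part $-e^{-2q}\nabla^4$.
The lower-order coefficients and their derivatives tend uniformly to zero, so
$\partial_\tau\n{q_y}^2\le-c\n{\nabla^2q_y}^2+o(1)\n{q_y}_{H^2}^2$. As $q_y$
has zero average, $\n{q_y}_{H^2}\lesssim\n{\nabla^2q_y}$, and $\n{q_y}$ decays
exponentially. Interpolation with the bounds on $E_k$ completes the proof of
Theorem 1.

\medskip
{\em Similarity.}--- The late-time dynamics is simplest in an area coordinate.
Since $\bar\phi_\tau=\bar R_{xx}$, we can define $s(\tau,x)$, up to a constant,
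by $s_x=\bar\phi$ and $s_\tau=\bar R_x$. The inverse function $x=X(\tau,s)$
obeys $X_\tau=-\bar R_s$, so there is a potential $u(\tau,s)$ with $u_s=X$ and
$u_\tau=-\bar R$. Using $R[\bar\phi]=-\bar\phi_{ss}$ we obtain
\be\label{u}
u_\tau=(1/u_{ss})_{ss}-e,\qquad u_{ss}=1/\bar\phi,\qquad
e=\bar R-R[\bar\phi].
\ee
By \eqref{bounds}, $|\partial_s^k\bar\phi|\lesssim\tau^{-k/4}$, and the error
$e$ decays exponentially in every $H^k$. It vanishes for $y$-independent data.
Two solutions with $e=0$ whose difference lies in $H^\infty$ satisfy
\be\label{contract}
\tfrac12\partial_\tau\n{u-\tilde u}^2
=-\int\frac{(u_{ss}-\tilde u_{ss})^2}{u_{ss}\tilde u_{ss}}\,ds\le0 .
\ee

\smallskip
\noindent{\bf Theorem 2.} {\em For any $a_\pm>0$, equation \eqref{flow} has
exactly one smooth positive solution $\Phi(\mu)$, $\mu=x/\tau^{1/4}$, with
$\Phi(\pm\infty)=a_\pm$. Its derivative is localised.}

\smallskip
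For existence, let $u_0=s^2/(2a_\pm)$ for $\pm s\ge0$. Take a smooth $u(1,s)$
with $u_{ss}>0$ that equals $u_0$ for $|s|\ge1$. This defines admissible
$y$-independent data, and $u-u_0\in L^2$ at all times. The functions
$u_\lambda=\lambda^{-1/2}u(\lambda\tau,\lambda^{1/4}s)$ also solve \eqref{u},
and this rescaling leaves $u_0$ unchanged. Put $\xi=s/\tau^{1/4}$ and
$U^{(\tau)}(\xi)=\tau^{-1/2}u(\tau,s)$. By \eqref{contract},
\be
\n{U^{(\lambda\tau)}-U^{(\tau)}}=\tau^{-5/8}\n{u_\lambda(\tau)-u(\tau)}
\lesssim\tau^{-5/8}\qquad(1\le\lambda\le2).
\ee
Summing over dyadic times shows that $U^{(\tau)}-u_0$ converges in $L^2$ to a
limit $U-u_0$. By \eqref{bounds} and interpolation, $U^{(\tau)}\to U$
uniformly with all derivatives, and $f=1/U''$ lies between positive constants
and tends to $a_\pm$. Hence $u_\lambda$ converges as $\lambda\to\infty$ to a
solution $u_*=\tau^{1/2}U(\xi)$, so that
\be\label{U}
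\tfrac12U-\tfrac14\xi U'=f'',\qquad U''=1/f .
\ee
The required profile is $\Phi(\mu)=f(\xi)$ with $\mu=U'(\xi)$.

Conversely, let $\Phi$ be any profile as in the theorem and let
${\cal R}=-\Phi^{-1}(\log\Phi)_{\mu\mu}$. Its equation
$4{\cal R}_{\mu\mu}=-\mu\Phi_\mu$ says that $\xi=\mu\Phi+4{\cal R}_\mu$ obeys
$d\xi/d\mu=\Phi$. Setting $f(\xi)=\Phi(\mu)$ gives ${\cal R}=-f''$, and then
\be\label{f}
\mu=\frac\xi f+4f''',\qquad f''''=\frac{\xi f'}{4f^2}.
\ee
The function $U=\xi\mu/2+2f''$ has $U'=\mu$ and solves \eqref{U}.

To control the tails we use Perron's theorem on perturbed linear systems
\cite{Coppel}, in the following form. Suppose a constant matrix $A$ has no
eigenvalue of real part $-\kappa$, and $n$ eigenvalues of smaller real part.
If $\sup_{\zeta\ge\zeta_0}|B|$ is small enough, the solutions of
$dV/d\zeta=(A+B(\zeta))V$ with $e^{\kappa\zeta}V$ bounded form an
$n$-dimensional space. A basis is given by a convergent Neumann series, so it
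depends analytically on $B$ in this weighted norm.

The function $g=f'$ solves
\be\label{g}
g'''=\xi g/(4f^2).
\ee
For $\xi\to+\infty$ take $\zeta=\frac34\xi^{4/3}$ and
$V=(g,\xi^{-1/3}g',\xi^{-2/3}g'')$. Then $B\to0$, and the eigenvalues of $A$
are the cube roots of $1/(4a_+^2)$. We get $n=2$ for all small $\kappa$ of
either sign. So the polynomially bounded solutions form a plane, and they all
decay as $e^{-\kappa\zeta}$ with $\kappa>0$. The same holds at $-\infty$.

Our $g$ is polynomially bounded. Indeed, on an interval of length
$l=\theta|\xi|^{-1/3}$ about a distant point $\xi$, interpolation and
\eqref{f} give
\be
\sup|f'|\lesssim l^{-1}\sup f+l^3\sup|f''''|\lesssim l^{-1}+\theta^3\sup|f'|.
\ee
For small $\theta$ this shows $|f'|\lesssim|\xi|^{1/3}$, and polynomial bounds
on higher derivatives follow from \eqref{f}. Thus $f'$ is localised, and
$U-u_0$ decays equally fast at both ends.

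If two profiles have the same limits, $v=U_1-U_2$ is therefore localised.
Multiplying the difference of their equations \eqref{U} by $v$ gives
$\frac58\n v^2=-\int(f_1-f_2)^2/(f_1f_2)$. So $v=0$, which proves Theorem 2.

\medskip
{\em Stability.}--- Let $a_+\ne a_-$. We call $\Delta$ an \emph{exponent} if
the linearisation of \eqref{flow} about $\Phi$ has a nonzero solution
$\delta\phi=\tau^{-\Delta}\chi_\Delta(\mu)$ with $\chi_\Delta$ localised. This
is the eigenvalue problem of \cite{BSW}, restricted to rapidly decaying modes.

\smallskip
\noindent{\bf Theorem 3.} {\em For every ratio $a_+/a_-\neq1$, the numbers
$\frac14,\frac12,\frac34,1,\frac54$ are exponents. Every exponent other than
$\frac14$ and $\frac12$ has ${\rm Re}\,\Delta>\frac58$. The mode $\chi_{1/2}$
is unique up to scale and can be normalised by $\int\mu\chi_{1/2}\,d\mu=1$.}

\smallskip
Translation in $x$ gives $\chi_{1/4}=\Phi'$, as noted in \cite{BSW}. For
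$\Delta\ne\frac14$, conservation of $\int\delta\phi\,dx$ forces
$\int\chi_\Delta=0$. We can then write
$\delta\phi=-\partial_x(\Phi\,\delta X)$, where the displacement
$\delta X=\tau^{1/4-\Delta}Y(\xi)$ has a localised profile. Linearising
$X_\tau=(1/X_s)_{sss}$ gives the equivalent problem
\be\label{Y}
(f^2Y')'''-\tfrac14\xi Y'=(\Delta-\tfrac14)Y .
\ee
Perron's theorem applies to $V=(\xi^{-i/3}Y^{(i)})_{i=0}^3$. The eigenvalues of
$A$ are now zero and the same three cube roots. Within the four-dimensional
solution space there is thus a plane ${\cal V}_+$ of solutions localised at
$+\infty$, and a plane ${\cal V}_-$ for $-\infty$. Exponents are the values of
$\Delta$ at which the two planes share a nonzero vector.

The adjoint equation is $(f^2Z''')'+\frac14(\xi Z)'=(\Delta-\frac14)Z$. For
solutions $Y$ and $Z$ with the same $\Delta$, the quantity
\be
Z(f^2Y')''-Z'(f^2Y')'+f^2(Z''Y'-Z'''Y)-\tfrac14\xi ZY
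\ee
is independent of $\xi$. If $Z\ne0$, it is a nonzero linear functional of $Y$.
If $Z$ and its derivatives grow at most polynomially, it vanishes on both
${\cal V}_\pm$. The two planes then lie in one three-dimensional space and must
intersect. Four such adjoint solutions exist for every profile:
\be\label{Z}
Z=1,\quad \xi,\quad \xi^2,\quad \tfrac13(\xi U+4f'),\qquad\text{with}\qquad
\Delta=\tfrac12,\quad\tfrac34,\quad1,\quad\tfrac54 .
\ee
To check the last one, note that \eqref{U} gives $Z'=U$ and hence $f^2Z'''=f$.

For any mode, $v=\int_{-\infty}^\xi Y$ satisfies
\be\label{v}
(f^2v'')''-\tfrac14\xi v'=(\Delta-\tfrac12)v .
\ee
If $\int Y=0$ then $v$ is localised, and pairing \eqref{v} with its complex
conjugate $v^*$ gives $({\rm Re}\,\Delta-\frac58)\n v^2=\n{fv''}^2>0$. Sending
$\xi\to\infty$ in \eqref{v} shows that $\int Y=0$ whenever
$\Delta\ne\frac12$, which proves the gap.

At $\Delta=\frac12$ the same identity shows that no nonzero mode has
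$\int Y=0$. This mode is therefore unique up to scale. We normalise it by
$\int Y\,d\xi=\int\mu\chi_{1/2}\,d\mu=1$, which completes Theorem 3. Its
primitive $v$ will be called $\Theta$, so that $\chi_{1/2}=-f(f\Theta')'$.

\medskip
{\em An anomalous exponent.}--- Theorem 3 might suggest that all the values
$n/4$ persist, but they do not. Rescaling $x$ shows that the exponents depend
only on $a_+/a_-$. We may thus set $a_\pm=1\pm\epsilon$, where in general
$\epsilon=(a_+-a_-)/(a_++a_-)$.

\smallskip
\noindent{\bf Theorem 4.} {\em There are exponents $\Delta(\epsilon)$ tending
to $\frac32$ as $\epsilon\to0$, and every such family satisfies}
\be\label{anom}
\Delta=\frac32+\frac{\epsilon^2}{\sqrt3\,\pi}+o(\epsilon^2).
\ee

We first expand the profile. For $f=1$, a Fourier transform shows that the
localised solutions of \eqref{g} are the multiples of $j'$, where
$\widehat{j'}(k)=2e^{-k^4}$ and $j(\pm\infty)=\pm1$. Up to a rescaling of its
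argument, $j$ is the linear profile of \cite{BSW}. The two planes of decaying
solutions of \eqref{g} thus meet transversally. For every continuous $f$
uniformly close to $1$, they meet in a line spanned by a solution $g[f]$ with
$\int g[f]=2$, which is analytic in $f$ in Perron's weighted norm.

For small $\epsilon$ the map
$f\mapsto1-\epsilon+\epsilon\int_{-\infty}^\xi g[f]$ is consequently a
contraction near $1$. By Theorem 2 its fixed point is our profile. Hence
$(f-1)/\epsilon\to j$ uniformly, with all derivatives.

At $\epsilon=0$, equation \eqref{Y} gives
$\hat Y\propto k^{4\Delta-2}e^{-k^4}$, which is smooth only if $4\Delta-2$ is a
nonnegative integer. So $\Delta=\frac32$ is isolated, with $Y\propto j^{(5)}$.
The determinant formed from Perron's bases of ${\cal V}_\pm$ is analytic in
$\Delta$ and converges locally uniformly as $\epsilon\to0$. By Hurwitz's
theorem it has zeros $\Delta(\epsilon)\to\frac32$. For any such zeros the
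modes, suitably normalised, converge to $j^{(5)}$ in the weighted norm.

These modes are orthogonal to $1,\xi,\xi^2$ by \eqref{Z}. Thus $Y=z'''$ with
$z$ localised and $z\to j''$. Integrating \eqref{Y} three times gives
$f^2z''''-\frac14\xi z'=(\Delta-1)z$. For any smooth $\rho$ with polynomially
bounded derivatives it follows that
\be\label{pair}
(\Delta-\tfrac32)\int\rho z=\int z\,{\cal A}\rho,\qquad
{\cal A}\rho=(f^2\rho)''''+\tfrac14(\xi\rho'-\rho).
\ee
Put $w=1/f$ and choose $\rho=U'w+(U'-\xi)w^2$. Equations \eqref{f} read
$U'=\xi w+4f'''$ and $\xi w'=-4f''''$. Together with $U''=w$ and $(fw)'''=0$,
they give the exact formula
\be
{\cal A}\rho=\big[(f-1)^2w\big]'''-(1-w)^2f'''+3f''w'+f'w''-2(U'-\xi)wf'''' .
\ee
Every term is at least quadratic in $\epsilon$, so no correction to the mode is
needed. Let $J=\xi j-4j'''$, which obeys $J'=j$. Then
$(U'-\xi)/\epsilon\to-J$ and $\epsilon^{-2}{\cal A}\rho\to(2Jj'''+j'^2)'$, with
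uniform polynomial bounds. Also $\int\rho z\to\int\xi j''=-2$. Hence
\eqref{pair} gives
\be
\lim_{\epsilon\to0}\frac{\Delta-\frac32}{\epsilon^2}
=I=\int\big(Jj'''^2+\tfrac12j'^2j'''\big)\,d\xi .
\ee

To evaluate $I$, write $g=j'$. Differentiating $4g'''=\xi g$ twice shows that
$\xi g''^2=(4g''g''''-2g'''^2-g'^2)'$. Integration by parts then gives
\be
I=\int\big(2gg'''^2-4gg''g''''-4g''^3\big)\,d\xi .
\ee
In Fourier space the three momenta sum to zero. With $Q=k_1^2+k_1k_2+k_2^2$ and
$\Pi=k_1k_2k_3$ we have $\sum k_i^4=2Q^2$. The symmetrisations of $k_1^3k_2^3$
and $k_1^2k_2^4$ are $\Pi^2-Q^3/3$ and $Q^3/3-\Pi^2/2$, so the symbol of the
integrand symmetrises to $2Q^3$. The ellipse $Q\le Q_0$ has area
$2\pi Q_0/\sqrt3$, and therefore
\be
I=\frac{8}{(2\pi)^2}\,\frac{2\pi}{\sqrt3}\int_0^\infty2Q^3e^{-2Q^2}dQ
=\frac1{\sqrt3\,\pi}.
\ee
This proves Theorem 4.

\medskip
{\em The attractor.}--- We now return to the nonlinear evolution. Let $a(x)$ be
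the step function equal to $a_\pm$ for $\pm x>0$, and let
$\nu(x)=\bar\phi(1,x)-a(x)$.

\smallskip
\noindent{\bf Theorem 5.} {\em For all admissible data and all $k\ge0$,
\be\label{conv}
\sup_{x,y}\big|\partial^k\big(\phi-\Phi(x/\tau^{1/4})\big)\big|
\lesssim\tau^{-\alpha-k/4}
\ee
with $\alpha=\frac18$. If $\nu$ is integrable, this holds with
$\alpha=\frac14$. If $\int|x\nu|<\infty$ and $a_+\ne a_-$, place the origin of
$x$ at the unique point for which $\int\nu=0$. Then \eqref{conv} holds with
$\alpha=\frac12$, and uniformly in $x$ and $y$}
\be\label{dipole}
\phi=\Phi(\mu)+\frac{P}{\tau^{1/2}}\,\chi_{1/2}(\mu)+o(\tau^{-1/2}),\qquad
P=\int x\,\nu(x)\,dx .
\ee

The rate $\frac12$ is thus optimal whenever $P\ne0$. For the same data and any
other origin the rate is exactly $\frac14$. The example evolved numerically in
\cite{BSW} is admissible and has integrable $\nu$.

The proof rests on the fact that $D=u-u_*$ obeys a linear equation whose
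coefficient we already control. With $b=\bar\phi f(\xi)$ we have
$\bar\phi-f=-bD_{ss}$, so
\be\label{D}
D_\tau=-(bD_{ss}+h)_{ss}-e,\qquad c\le b\le C,\qquad
|\partial_s^kb|\lesssim\tau^{-k/4},
\ee
with $h=0$ and $D_{ss}\in H^\infty$. For later use we allow any source with
$\n{\partial_s^kh}\lesssim\tau^{-7/8-k/4}$.

We compare $D$ with the solution $d$ of $d_\tau=-d_{ssss}$ that has the same
initial value. It is the convolution of $D(1,\cdot)$ with
$l^{-1}j'(s/l)/2$, where $l=(\tau-1)^{1/4}$. We claim that, for
$0<\alpha<\frac58$, the conditions
\be\label{hyp}
\n{d_{ss}}=O(\tau^{1/8-\alpha}),\qquad d_s(\tau,0)=O(\tau^{1/4-\alpha})
\ee
imply, uniformly in $s$,
\be\label{concl}
\partial_s^{k+2}D=O(\tau^{-\alpha-k/4}),\qquad
D_s=(1+|\xi|)\,O(\tau^{1/4-\alpha}),
\ee
and that the same is true with $o$ in place of $O$.

To see this, put $\omega=D_{ss}$ and $v=D-d$. The function $v$ vanishes
initially and stays in $H^\infty$. It satisfies
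\be
\tfrac12\partial_\tau\n v^2=-\int(b\omega+h-d_{ss})(\omega-d_{ss})-\int ev
\le-c\n\omega^2+C\n{d_{ss}}^2+C\n h^2+\n e\n v .
\ee
Since $\n h^2$ and $\n e$ are integrable in time,
\be
\n v^2+\int_1^\tau\n\omega^2\lesssim M(\tau)\equiv1+\int_1^\tau\n{d_{ss}}^2
=O(\tau^{5/4-2\alpha}).
\ee
Next differentiate \eqref{D} $k+2$ times and pair it with $\partial_s^k\omega$.
Two integrations by parts, the Leibniz rule and interpolation give
\be
\partial_\tau\n{\partial_s^k\omega}^2\le-c\n{\partial_s^{k+2}\omega}^2
+C\tau^{-1-k/2}\big(\n\omega^2+\tau^{-7/4}\big).
\ee
Interpolating once more, we obtain
$\partial_\tau(\tau^{1+k/2}\n{\partial_s^k\omega}^2)\lesssim
\n\omega^2+\tau^{-7/4}$. Thus
$\n{\partial_s^k\omega}^2\lesssim\tau^{-1-k/2}M$. The claim, in both forms, now
follows from
\be
|\partial_s^k\omega|^2\le\n{\partial_s^k\omega}\n{\partial_s^{k+1}\omega},
\qquad |v_s|\lesssim\n v^{1/4}\n{\omega-d_{ss}}^{3/4},\qquad
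D_s=(d_s+v_s)\big|_{s=0}+\int_0^s\omega .
\ee

We check \eqref{hyp} from the convolution formula. For general admissible data,
$D_{ss}(1,\cdot)\in L^2$ and hence $|D_s(1,s)|\lesssim1+|s|^{1/2}$. This gives
$\alpha=\frac18$. If $\nu\in L^1$, then $D_{ss}(1,\cdot)\in L^1$ and
$D_s(1,\cdot)$ is bounded, which gives $\alpha=\frac14$.

In the last case of the theorem, fix the constant in $s$ by
$s(1,x)=xa(x)+\int_{-\infty}^x\nu$. Then $s-xa(x)$ is integrable. So is
$D_s(1,\cdot)$, which gives $\alpha=\frac12$. Since $U-u_0$ vanishes at both
ends, and the area between two increasing graphs can be computed along either
axis, at $\tau=1$ we have
\be\label{P}
\int D_s\,ds=\int(X-u_0')\,ds=-\int\big(s-xa(x)\big)\,dx=P .
\ee
By \eqref{v}, $\Theta(\xi)$ solves $\Theta_\tau=-(f^2\Theta_{ss})_{ss}$. Hence
$\tilde D=D-P\Theta$ solves \eqref{D} with source
\be
h=P(b-f^2)\Theta_{ss}=-Pfb\,D_{ss}\Theta_{ss}.
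\ee
This source obeys the required bound, by \eqref{concl} with $\alpha=\frac12$.
By \eqref{P}, $\tilde D_s(1,\cdot)$ is integrable with zero integral. So
$\tilde D$ satisfies the $o$ form of \eqref{hyp}, and hence of \eqref{concl},
with $\alpha=\frac12$.

It remains to go back to the coordinate $x$. At the point $x=X(\tau,s)$,
\be
\bar\phi=f(\xi)-bD_{ss},\qquad \mu=U'(\xi)+\tau^{-1/4}D_s .
\ee
By \eqref{concl},
$\tau^{k/4}\partial_x^k\bar\phi=(\bar\phi\,\partial_\xi)^k\bar\phi$ differs by
$O(\tau^{-\alpha})$ from $(f\partial_\xi)^kf=\Phi^{(k)}(U'(\xi))$. Replacing
$U'(\xi)$ by $\mu$ costs another $O(\tau^{-\alpha})$, because the decay of
$\Phi'$ absorbs the factor $1+|\xi|$. As $\phi-\bar\phi$ is exponentially
small, \eqref{conv} follows. Taylor expansion to one more order gives
\be
\bar\phi-\Phi(\mu)=-f^2D_{ss}-\tau^{-1/4}ff'D_s+O(\tau^{-2\alpha}).
\ee
Inserting $D=P\Theta+\tilde D$ and $\chi_{1/2}=-f(f\Theta')'$ yields
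\eqref{dipole}. This completes the proof of Theorem 5.

\medskip
{\em QFT interpretation.}--- The dual theory lives on $-dt^2+\gamma$, up to a
constant rescaling of $\gamma$. Its stress tensor is a local expression in
$\phi$ and finitely many spatial derivatives \cite{FR,BS}. By \eqref{bounds}
and \eqref{conv}, both the background and the stress tensor approach those of
the similarity solution uniformly, with error $O(t^{-\alpha})$.

The results also give the order in which the initial state is forgotten.
Structure along the interface disappears exponentially. The excess area fixes
the position of the interface and is visible at order $t^{-1/4}$, and the
dipole moment $P$ is visible at order $t^{-1/2}$. For data with a finite first
moment, nothing else about the initial state survives at these orders.

The protected exponents reflect conservation laws of the $y$-independent flow.
The first four correspond to the moments $\int s^n\,\delta u_{ss}\,ds$ with
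$n\le3$. The fifth comes from the nonlinear identity
$\partial_\tau(\frac12u^2-\tau)=(u\phi_s-u_s\phi)_s$. In the interpretation of
\cite{BSW}, the exponents label operators at a $z=4$ Lifshitz point. Equation
\eqref{anom} then says that the temperature ratio parametrises a line of fixed
points along which the operator spectrum changes.

\medskip
{\em Conclusions.}--- The self-similar state proposed in \cite{BSW} exists, is
unique and attracts all admissible RT data, whatever the two temperatures. The
leading correction can be read off from the initial data. Five exponents are
independent of the temperatures, while the one that starts at $3/2$ is not.

All of these statements concern the RT class, and they do not address general
bulk perturbations. We have not excluded further exponents with real part
between $5/8$ and $5/4$, although the attractor theorem does not depend on
this. Our energy method also needs periodicity in $y$, so disturbances of an
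infinite interface that are confined in both directions remain to be treated.

\end{document}
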